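# Certifying the entanglement dimension of multilevel emitters from their far-field light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the far-field light and the level populations of $N$ emitters with $d$ levels bound from below the number of levels that are entangled. The witnesses of Rosario and Bachelard exclude only full separability. We extend them to inequalities for the mean Schmidt number between one emitter and the rest. These hold for any $N$, $d$, geometry and polarization, and singlet and Dicke states saturate them. We also give a matrix criterion that is asymptotically complete for large ensembles with submacroscopic fluctuations: no test based on the same moments can robustly certify a higher dimension. Further inequalities need only dipole-allowed transitions. For example, in weakly excited V-type atoms, 3 dB of squeezing on both lines is the sharp threshold for certifying entanglement beyond qubits.

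---

*Introduction.—* Multilevel emitters can share more entanglement than the same number of qubits, but in large ensembles it has to be inferred from collective signals. Collective spins [1], structure factors [2] and the radiated field [3] serve this purpose for two-level systems, and $su(d)$ squeezing inequalities do so for $d$ levels [4,5]. Rosario and Bachelard recently obtained inequalities of the latter kind for the far field of multilevel atoms, with one family for each direction and polarization [6].

However, a violation of these inequalities only shows that the state is not fully separable. The $d$-level W state detected in Ref. [6], for instance, is a qubit W state in a rotated basis. The number of entangled levels is measured by Schmidt numbers [7,8]. Existing criteria for them treat two parties [9], use correlations among all $N$ particles [10,11], or use the quantum Fisher information matrix [12]. The closest results based on collective moments are Bell-type dimension witnesses that separate qutrits from qubits [13,14], and a witness for the singlet state with $N=d$ [15].

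In this work, we turn every inequality of Ref. [6] into a bound on the entanglement dimension, with no additional measurement. We then characterize the dimension that collective first and second moments can certify in a large ensemble. Finally, we give bounds that do not involve forbidden transitions. All proofs are in the Supplemental Material (SM).

*Witnesses for the entanglement dimension.—* For a pure state $\psi$ of $N\geq2$ emitters, let $r_n(\psi)$ be the Schmidt rank between emitter $n$ and the others. We define the *mean Schmidt number*

$$\bar r(\rho)=\min_{\rho=\sum_j q_j|\psi_j\rangle\langle\psi_j|}\ \sum_j q_j\,\frac1N\sum_{n=1}^N r_n(\psi_j).\tag{1}$$

It is convex, and it cannot increase under local operations and classical communication, since product operators do not raise any $r_n$. It equals 1 exactly for fully separable states.

Suppose that $\bar r>r$ for an integer $r$. Then, in every decomposition of $\rho$, the average fraction of emitters with Schmidt rank above $r$ is at least $(\bar r-r)/(d-r)$. In particular, $\bar r>2$ rules out every mixture of states in which each emitter uses two levels, whatever those levels are.

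We use the observables of Ref. [6]. With $\Lambda_{\alpha\beta}=|\alpha\rangle\langle\beta|$ and $\alpha<\beta$, the normalized field, its quadratures and the populations are

$$E_{\alpha\beta}=\sum_n e^{i\varphi_{n\alpha\beta}}\Lambda^{(n)}_{\alpha\beta},\quad X_{\alpha\beta}=\frac{E_{\alpha\beta}+E^\dagger_{\alpha\beta}}{\sqrt2},\quad Y_{\alpha\beta}=i\,\frac{E_{\alpha\beta}-E^\dagger_{\alpha\beta}}{\sqrt2},\quad Z_\beta=\sum_n\Lambda^{(n)}_{\beta\beta}.\tag{2}$$

In the far field, $\varphi_{n\alpha\beta}$ is $-\vec k_0\cdot\vec r_n$ plus a phase fixed by the dipole and the detected polarization. We allow arbitrary phases, so each line may be observed in its own direction.

We list the $d^2$ observables $X,Y,Z$ as $G_m=\sum_nG_m^{(n)}$. For each $n$, the $G_m^{(n)}$ form an orthonormal basis of Hermitian matrices. Subtracting $\sum_n\langle(G_m^{(n)})^2\rangle$ from the second moment and from the variance gives the modified quantities $\langle\bar G_m^2\rangle$ and $(\Delta\bar G_m)^2$. For a set $I$ of indices, put

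$$w_1=\sum_m(\Delta G_m)^2-(d-1)N,\tag{3}$$

$$w_I=(N-1)\sum_{m\in I}(\Delta\bar G_m)^2-\sum_{m\notin I}\langle\bar G_m^2\rangle+N(N-1).\tag{4}$$

The witnesses $w_2$ and $w_3$ of Ref. [6] are the $w_I$ for which $I$ consists of one or two of the families $X,Y,Z$. We write $w_Z$ when $I$ consists of the populations.

**Result 1.** *Every state satisfies, for all phases and all $I$,*

$$w_1\geq-N(\bar r-1),\tag{5}$$

$$w_I\geq-N(N-1)(\bar r-1),\tag{6}$$

$$w_Z\geq-N^2\Big(1-\frac1{\max\{\bar r,2\}}\Big).\tag{7}$$

The main result of Ref. [6] is the case $\bar r=1$ of Eqs. (5) and (6). For $N=2$, Eq. (5) can also be obtained from Ref. [9].

**Remark 1.** *Let the phases be independent of $n$. If $d$ divides $N$, Eq. (5) is attained for every real $\bar r\in[1,d]$. Equation (7) is attained for every integer $\bar r\in[2,d]$ that divides $N$.*

*A complete criterion for large ensembles.—* Consider now any Hermitian observables $A_a=\sum_nA_a^{(n)}$ with $a=1,\dots,M$. They may combine several directions, polarizations or unresolved lines. Their modified covariance matrix is

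$$\gamma_{ab}=\sum_{n\neq n'}\langle A_a^{(n)}A_b^{(n')}\rangle-\langle A_a\rangle\langle A_b\rangle.\tag{8}$$

It differs from the usual covariance matrix by one-body averages.

Let $\sigma_n$ be single-emitter states and let $\gamma$ be real and symmetric. A *model of dimension $r$* for $(\sigma_n,\gamma)$ assigns to each emitter a finitely supported random pair $(P_n,\phi_n)$, where $P_n$ is a projector and $\phi_n$ is a unit vector in its range. With $[T_n]_{ab}=\langle\phi_n|A_a^{(n)}P_nA_b^{(n)}|\phi_n\rangle$, the pairs must satisfy

$$\mathbb E\,|\phi_n\rangle\langle\phi_n|=\sigma_n,\qquad\frac1N\sum_n\mathbb E\operatorname{tr}P_n\leq r,\qquad\gamma+\sum_n\mathbb E\,T_n\geq0.\tag{9}$$

These conditions are convex in the distributions, and the unknowns refer to single emitters only.

For part (ii) below, we remove redundant observables and normalize the rest. Thus the $A_a^{(n)}$ are traceless, $\|A_a^{(n)}\|\leq1$, and the matrix $\mathcal G_{ab}=\frac1N\sum_n\operatorname{tr}A_a^{(n)}A_b^{(n)}$ satisfies $\mathcal G\geq g>0$. For the observables (2), one can take $g=1$.

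**Result 2.** *(i) The reduced states and the matrix $\gamma$ of any state $\rho$ have a model of dimension $\bar r(\rho)$.*

*(ii) For each $\varepsilon>0$ there are $\delta>0$ and $N_0$, depending only on $\varepsilon,d,M,g$, with the following property. Suppose that $N\geq N_0$, that $\|\gamma\|\leq\delta N^2$, and that $(\sigma_n,\gamma)$ has a model of dimension $r$. Then some state $\rho'$ satisfies*

$$\bar r(\rho')\leq r,\qquad\|\rho'_n-\sigma_n\|_1\leq\varepsilon\ \text{ for all }n,\qquad\|\gamma(\rho')-\gamma\|\leq\varepsilon N.\tag{10}$$

By (i), the absence of a model certifies $\bar r>r$. By (ii), the existence of a model means that a state with $\bar r\leq r$ reproduces the covariances to an arbitrarily small fraction of the projection noise. In this regime, any test that uses these moments and tolerates errors of the size (10) is therefore matched by Eq. (9). If only some one-body averages are measured, one lets the $\sigma_n$ vary subject to them.

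For $r=1$, Eq. (9) is the covariance matrix criterion [16] for collective observables. The notion of large-$N$ completeness follows Refs. [1,5], which concern separability only. The dimension also enters through a one-body bound in Refs. [13,14].

*Using only allowed transitions.—* Equations (3) and (4) involve all pairs of levels. For $d\geq3$, parity forbids some of these transitions, and the corresponding operators are not carried by the light. We now avoid them.

Let $\mathcal T$ be any set of observed transitions and let $z_\beta=\langle Z_\beta\rangle$. The interference part of the intensity of a line is $J_{\alpha\beta}=J_{\beta\alpha}=\langle E_{\alpha\beta}^\dagger E_{\alpha\beta}\rangle-z_\beta$, where $\alpha<\beta$. We write $J_\beta=\sum_{\alpha:\{\alpha,\beta\}\in\mathcal T}J_{\alpha\beta}$.

**Result 3.** *(i) For any level scheme, with $[x]_+=\max\{x,0\}$,*

$$\bar r\geq\sum_{\beta:\,z_\beta\geq1/2}\left[\frac{z_\beta^2+J_\beta-(N-1)(\Delta Z_\beta)^2}{Nz_\beta}\right]_+^2.\tag{11}$$

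*(ii) For the lines $1\leftrightarrow\beta$ of a V-type scheme, let $\xi_\beta^2=2(\Delta X_{1\beta})^2/N$ and let $n_e=1-z_1/N$ be the excited fraction. Then*

$$\bar r\geq1+\sum_{\beta=2}^d(1-\xi_\beta^2)-(d+2)\,n_e.\tag{12}$$

*(iii) For the lines $\alpha\leftrightarrow d$ of a $\Lambda$-type scheme, every mixture of pure states with all $r_n\leq r$ satisfies*

$$\sum_{\alpha<d}\langle E_{\alpha d}^\dagger E_{\alpha d}\rangle\geq(d-1-r)\,z_d+\frac{z_d^2}{N}.\tag{13}$$

*Noisy Dicke states.—* Take the symmetric state with $z_\beta$ emitters in level $\beta$. We observe it in a direction of fully constructive interference, where the phases do not depend on $n$. If all lines are used, each occupied level contributes exactly 1 to Eq. (11). The bound thus gives the exact value of $\bar r$ for every Dicke state.

Now let $z_\beta=N/d$ and mix the state with a fraction $p$ of white noise. Equation (11) becomes

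$$\bar r\geq d\left[1-p\Big(1-\frac1d\Big)\Big(2-\frac1N\Big)\right]_+^2.\tag{14}$$

For $N=d$, Ref. [6] finds entanglement when $p<N/(2N-1)$, a threshold that tends to $1/2$. For every fixed $p<1/2$, Eq. (14) certifies $\bar r\geq(1-2p)^2N$, which grows linearly with the number of emitters.

*Noisy singlet (dark) states.—* Let $|A_N\rangle$ be the totally antisymmetric state with $N=d$, mixed with white noise and observed in the same direction. Equation (5) gives

$$\bar r\geq N-p\,\frac{N^2-1}{N},\qquad\text{so that }\bar r>r\text{ whenever }p<\frac{N(N-r)}{N^2-1}.\tag{15}$$

The case $r=1$ is the threshold $N/(N+1)$ of Refs. [4,6].

**Remark 2.** *For every $p\leq N/(N+1)$, some state with the same two-emitter reduced states attains the bound (15). No criterion based on one- and two-body correlations can improve it, even with single-site resolution.*

The collective-spin inequality of Ref. [15] detects the same family for $p<2(N-r)/(N^2-1)$, which is a range smaller by a factor $N/2$. The two conclusions differ. Theirs concerns all bipartitions and implies genuine multipartite entanglement, whereas ours concerns the cuts around single emitters.

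Darkness alone also carries information. By Eq. (13) with $r=d-1$, an excited $\Lambda$-type ensemble that is dark on all its lines in even one direction requires the full Schmidt rank $d$. This applies to the dark states of Ref. [17].

*W-class and squeezed states.—* The state $|\mathrm W_d\rangle$ of Ref. [6] uses only the vectors $|1\rangle$ and $\sum_{\beta\geq2}|\beta\rangle$ on each emitter, so it has $\bar r=2$ for every $d$. A $d$-level counterpart is the symmetric state with one excitation in each of the levels $2,\dots,d$, where $N\geq d$. With only the lines $1\leftrightarrow\beta$, Eq. (11) gives

$$\bar r\geq1+(d-1)\Big(1-\frac{d-2}{N}\Big)^2,\tag{16}$$

which tends to $d$ for large $N$.

For weak excitation, Eq. (12) says that each squeezed line adds its noise reduction $1-\xi_\beta^2$ to the certified dimension. For $d=3$, entanglement beyond qubits follows from $\xi_2^2+\xi_3^2<1-5n_e$. As $n_e\to0$, any squeezing beyond $\xi^2=1/2$ (3 dB) on both lines is enough.

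**Remark 3.** *For all $\xi_\beta^2\in[0,1]$, Eq. (12) is attained in the limit $N\to\infty$, $n_e\to0$.*

*Conclusion & perspectives.—* The data that reveal entanglement among multilevel emitters also bound its dimension. The bounds are tight for Dicke and singlet states, some of them need only allowed transitions, and the criterion (9) is asymptotically complete.

Three limitations remain. The mean Schmidt number does not certify genuine multipartite entanglement. Equation (6) is not claimed to be tight for every $I$. Result 2(ii) gives no explicit $N_0$ and excludes variances of order $N^2$, which is the regime addressed by Eqs. (7) and (11). A complete criterion in that regime, and joint bounds on dimension and depth, are natural next steps.

## References

[1] G. Tóth, C. Knapp, O. Gühne, and H. J. Briegel, Phys. Rev. Lett. **99**, 250405 (2007).

[2] P. Krammer *et al.*, Phys. Rev. Lett. **103**, 100502 (2009).

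[3] P. Rosario *et al.*, Phys. Rev. Lett. **133**, 050203 (2024).

[4] G. Vitagliano, P. Hyllus, I. L. Egusquiza, and G. Tóth, Phys. Rev. Lett. **107**, 240502 (2011).

[5] G. Vitagliano, O. Gühne, and G. Tóth, arXiv:2406.13338.

[6] P. Rosario and R. Bachelard, arXiv:2602.08180.

[7] B. M. Terhal and P. Horodecki, Phys. Rev. A **61**, 040301(R) (2000).

[8] M. Huber and J. I. de Vicente, Phys. Rev. Lett. **110**, 030501 (2013).

[9] S. Liu, M. Fadel, Q. He, M. Huber, and G. Vitagliano, arXiv:2208.04909.

[10] C. Klöckl and M. Huber, Phys. Rev. A **91**, 042339 (2015).

[11] S. Liu, Q. He, M. Huber, and G. Vitagliano, arXiv:2405.03261.

[12] S. Du, S. Liu, M. Fadel, G. Vitagliano, and Q. He, arXiv:2501.14595.

[13] G. Müller-Rigat, A. Aloy, M. Lewenstein, M. Fadel, and J. Tura, arXiv:2406.12823.

[14] W. Xu *et al.*, arXiv:2608.24981.

[15] G. Cobucci, A. Tavakoli, A. Bernal, and S. Khandelwal, arXiv:2610.06183.

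[16] O. Gühne, P. Hyllus, O. Gittsovich, and J. Eisert, Phys. Rev. Lett. **99**, 130504 (2007); O. Gittsovich, P. Hyllus, and O. Gühne, Phys. Rev. A **82**, 032306 (2010).

[17] M. Hebenstreit, B. Kraus, L. Ostermann, and H. Ritsch, arXiv:1701.01471.

[18] N. Giri and W. von Waldenfels, Z. Wahrscheinlichkeitstheorie verw. Gebiete **42**, 129 (1978).

[19] R. Simon, N. Mukunda, and B. Dutta, Phys. Rev. A **49**, 1567 (1994).

[20] R. M. Starr, Econometrica **37**, 25 (1969).

---

# Supplemental Material

## Restricting the observables to the local supports

The minimum in Eq. (1) exists. Carathéodory's theorem bounds the number of terms needed, and the rank is lower semicontinuous.

For a pure state, $P_n$ denotes the projector onto the support of its reduced state $\rho_n$, unless stated otherwise. Thus $\operatorname{tr}P_n=r_n$. We set $Q_n=1-P_n$.

**Lemma 1.** *Let $\psi$ be a unit vector and let $P_n$ be any local projectors with $P_n\psi=\psi$. Set $\tilde A_a=\sum_nP_nA_a^{(n)}P_n$. Then*

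$$\gamma_{ab}(\psi)+\sum_n\langle A_a^{(n)}P_nA_b^{(n)}\rangle=\langle\tilde A_a\tilde A_b\rangle-\langle\tilde A_a\rangle\langle\tilde A_b\rangle,\tag{S1}$$

*and this matrix is positive semidefinite. For any operator $O=\sum_nO^{(n)}$, Hermitian or not,*

$$\langle O^\dagger O\rangle-|\langle O\rangle|^2\geq\sum_n\langle O^{(n)\dagger}Q_nO^{(n)}\rangle.\tag{S2}$$

*Proof.* Since $P_n\psi=\psi$, inserting the projectors changes neither the means nor the terms with $n\neq n'$. The terms with $n=n'$ give the sum on the left of (S1). The right side is the Gram matrix of the vectors $(\tilde A_a-\langle\tilde A_a\rangle)\psi$. By the same computation, the difference of the two sides of (S2) is $\|(\tilde O-\langle\tilde O\rangle)\psi\|^2$. ∎

For a mixture $\rho=\mathbb E\,\rho_j$, Eq. (8) gives

$$\gamma(\rho)=\mathbb E\,\gamma(\rho_j)+\operatorname{Cov}\big(\langle A\rangle_{\rho_j}\big).\tag{S3}$$

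The last term is a classical covariance matrix. The same identity holds for ordinary variances. Hence $w_1$ and $w_I$ are concave in the state.

## Result 1: First and second inequalities

*Proof.* An orthonormal basis of Hermitian matrices satisfies $\sum_mG_m^{(n)}PG_m^{(n)}=(\operatorname{tr}P)\,1$ for any $P$. For a pure state, define $t_m=\sum_n\langle G_m^{(n)}P_nG_m^{(n)}\rangle$. Then $\sum_mt_m=\sum_nr_n$.

Lemma 1 gives $(\Delta\bar G_m)^2\geq-t_m$. Next put $g_n=P_nG_m^{(n)}P_n$. Since $\langle(g_n-g_{n'})^2\rangle\geq0$,

$$\langle\bar G_m^2\rangle=\sum_{n\neq n'}\langle g_ng_{n'}\rangle\leq(N-1)\sum_n\langle g_n^2\rangle=(N-1)\,t_m.$$

Therefore $w_I\geq(N-1)(N-\sum_nr_n)$. Averaging over an optimal decomposition and using concavity proves Eq. (6).

If $I$ contains all indices, then $w_I=(N-1)w_1$, because $\sum_m(G_m^{(n)})^2=d\cdot1$. This proves Eq. (5). ∎

## Result 1: Third inequality

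For any set $\mathcal T$ of transitions, define $v_\beta=(N-1)(\Delta Z_\beta)^2-J_\beta$.

**Lemma 2.** *For a pure state, let $x_\beta=\frac1N\sum_n\langle\beta|P_n|\beta\rangle$, so that $0\leq x_\beta\leq1$ and $\sum_\beta x_\beta=\bar r$. Then*

$$v_\beta\geq z_\beta^2-Nz_\beta\sqrt{x_\beta}.\tag{S4}$$

*Proof.* Fix $\beta$. Write $\pi_n=\Lambda_{\beta\beta}^{(n)}$, $p_n=\langle\pi_n\rangle$ and $s_n=\langle\beta|P_n|\beta\rangle$. Extend the phases by $\varphi_{n\alpha\beta}=-\varphi_{n\beta\alpha}$. For $n\neq n'$, define

$$U_{nn'}=\pi_n\pi_{n'}+\sum_{\alpha:\{\alpha,\beta\}\in\mathcal T}e^{i(\varphi_{n\alpha\beta}-\varphi_{n'\alpha\beta})}\Lambda_{\alpha\beta}^{(n)}\Lambda_{\beta\alpha}^{(n')}.$$

Up to phases, this operator maps certain basis vectors $|\beta,\alpha\rangle$ to $|\alpha,\beta\rangle$, and it annihilates the other basis vectors. Thus $\|U_{nn'}\|\leq1$ and $U_{nn'}=\pi_{n'}U_{nn'}\pi_n$, which gives $|\langle U_{nn'}\rangle|\leq\sqrt{p_np_{n'}}$. It follows that

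$$J_\beta+\langle Z_\beta^2\rangle=\sum_np_n+\sum_{n\neq n'}\langle U_{nn'}\rangle\leq\Big(\sum_n\sqrt{p_n}\Big)^2.\tag{S5}$$

By (S2), the number $\ell=\sum_np_n(1-s_n)$ is at most $(\Delta Z_\beta)^2$. Two applications of the Cauchy–Schwarz inequality give

$$\sum_n\sqrt{p_n}=\sum_ns_n\sqrt{p_n}+\sum_n(1-s_n)\sqrt{p_n}\leq\sqrt{Nx_\beta(z_\beta-\ell)}+\sqrt{N(1-x_\beta)\ell}.$$

Write $x_\beta=\sin^2\theta$ and $\ell=z_\beta\sin^2\omega$, with $\theta,\omega\in[0,\pi/2]$. Then

$$\Big(\sum_n\sqrt{p_n}\Big)^2\leq Nz_\beta\sin^2(\theta+\omega)=Nz_\beta\big[\sin^2\omega+\sin\theta\,\sin(\theta+2\omega)\big]\leq N(\Delta Z_\beta)^2+Nz_\beta\sqrt{x_\beta}.$$

Combining this with (S5) and $\langle Z_\beta^2\rangle=(\Delta Z_\beta)^2+z_\beta^2$ proves (S4). ∎

*Proof of Eq. (7).* From Eq. (2), $\langle\bar X_{\alpha\beta}^2\rangle+\langle\bar Y_{\alpha\beta}^2\rangle=2J_{\alpha\beta}$. Also $\sum_\beta(\Delta\bar Z_\beta)^2=\sum_\beta(\Delta Z_\beta)^2-N$. Hence $w_Z=\sum_\beta v_\beta$ when $\mathcal T$ contains all pairs.

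For real $r\geq2$, $u\geq0$ and $x\in[0,1]$,

$$u\sqrt x-u^2=\Big(1-\frac2r\Big)u+\frac x{r^2}-\Big(u-\frac{\sqrt x}r\Big)^2-\Big(1-\frac2r\Big)u\,(1-\sqrt x)\leq\Big(1-\frac2r\Big)u+\frac x{r^2}.$$

Take $u=z_\beta/N$ and $x=x_\beta$, and sum (S4) over $\beta$. For pure states this gives

$$w_Z\geq-N^2\Big(1-\frac2r+\frac{\bar r}{r^2}\Big).$$

The right side is affine in $\bar r$, so concavity extends the bound to mixed states. Choose $r=\max\{\bar r,2\}$ and use $\bar r\leq r$. ∎

## Result 2: Necessity

*Proof.* Draw $\psi$ from an optimal decomposition of $\rho$, and let $P_n$ be its support projectors. Given $\psi$, draw $\phi_n$ from the eigenvectors of its $n$th reduced state, with the eigenvalues as probabilities. The first two conditions in Eq. (9) hold by construction. The third follows by averaging (S1) and using (S3). ∎

## Result 2: Sufficiency

Real and imaginary parts of matrices are taken entrywise. A scalar added to a matrix means that multiple of the identity.

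We first show that the collective fluctuations of a product state can be reduced to any level the uncertainty principle permits, at almost no change to its reduced states. The tool is the algebraic central limit theorem [18].

**Lemma 3.** *Fix $M$, $K$ and $\eta>0$. The following holds for all $N\geq N_1(M,K,\eta)$. Let $\Phi=\bigotimes_n\phi_n$ be a pure product state of finite-dimensional systems. Let $B_a^{(n)}$ be Hermitian, with norm at most 2 and zero mean in $\phi_n$. Set*

$$F_a=N^{-1/2}\sum_nB_a^{(n)},\qquad k^0_{ab}=\langle\Phi|F_aF_b|\Phi\rangle.$$

*Let $k'\geq0$ satisfy $\|k'\|\leq K$ and $\|\operatorname{Im}k'-\operatorname{Im}k^0\|\leq N^{-1/2}$. Then there is a unit vector $\psi$ whose $n$th reduced state is within $\eta$ of $|\phi_n\rangle\langle\phi_n|$ in trace norm for every $n$, and which satisfies*

$$\big[\operatorname{Re}\langle\psi|F_aF_b|\psi\rangle\big]_{ab}\leq\operatorname{Re}k'+\eta.$$

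*Proof.* Suppose there are counterexamples with $N\to\infty$. Along a subsequence, $k^0\to\kappa^0$ and $k'\to\kappa$. Both limits are positive semidefinite, and $\operatorname{Im}\kappa=\operatorname{Im}\kappa^0$.

*Bosonic limit.* Expand $\langle\Phi|F_{a_1}\cdots F_{a_L}|\Phi\rangle$ over sites. Terms in which some site occurs exactly once vanish. Among the others, those in which some site occurs three or more times contribute $O(N^{-1/2})$ in total. The moment therefore tends to the sum over pairings of $\prod\kappa^0_{a_ia_j}$, with $i<j$ in each pair.

These limits are the vacuum moments of the fields $\mathsf F_a=c(e_a)+c^\dagger(e_a)$. Here $\langle e_a,e_b\rangle=\kappa^0_{ab}$, and $c,c^\dagger$ act on the bosonic Fock space over the complex span of the $e_a$. The commutators are $[\mathsf F_a,\mathsf F_b]=2i\operatorname{Im}\kappa_{ab}$.

*A Gaussian state with small moments.* An invertible real linear change of variables turns the $\mathsf F_a$ into canonical pairs $(q_j,p_j)$ and fields $y_l$ that commute with every $\mathsf F_a$. In these variables, the rows and columns of $\kappa$ that belong to the $y_l$ are real.

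Let $\kappa_q$ be the Schur complement of the $yy$ block, formed with the generalized inverse. Then $\kappa_q\geq0$, and $\kappa-(\kappa_q\oplus0)$ is real and positive semidefinite. In particular, $\kappa_q$ has the canonical imaginary part, so $\operatorname{Re}\kappa_q$ obeys the matrix uncertainty relation. By Williamson's normal form, any real matrix obeying that relation dominates the covariance matrix of a centered pure Gaussian state [19].

Complete the $(q_j,p_j)$ to a canonical basis of all modes. The $y_l$ are then commuting linear quadratures of the additional modes, so a centered squeezed state of those modes makes all their second moments as small as we wish. The product of the two Gaussian states is a unit vector $\chi$ with

$$\big[\operatorname{Re}\langle\chi|\mathsf F_a\mathsf F_b|\chi\rangle\big]_{ab}\leq\operatorname{Re}\kappa+\eta/4.$$

*Return to the emitters.* The vector $\chi$ has finite mean boson number, so the second moments of its truncations in boson number converge to its own. Some normalized truncation $\chi'$ thus obeys the last inequality with $\eta/2$ in place of $\eta/4$.

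The vector $\mathsf F_{a_1}\cdots\mathsf F_{a_L}|0\rangle$ equals $c^\dagger(e_{a_1})\cdots c^\dagger(e_{a_L})|0\rangle$ plus terms with fewer bosons. By induction, $\chi'=f(\mathsf F)|0\rangle$ for some noncommutative polynomial $f$.

Set $\psi=f(F)\Phi/\|f(F)\Phi\|$. By convergence of moments, the denominator tends to 1 and the second moments of $\psi$ tend to those of $\chi'$. The required matrix inequality therefore holds for large $N$.

For the reduced states, write $F_a=F_a'+N^{-1/2}B_a^{(n)}$, where $F_a'$ omits site $n$. The $B_a^{(n)}$ commute with the $F'_b$. By the expansion above, each fixed word in the $F'_b$ maps $\Phi$ to a vector of bounded norm. Hence $\|f(F)\Phi-f(F')\Phi\|=O(N^{-1/2})$, uniformly in $n$. The vector $f(F')\Phi$ has $\phi_n$ as a tensor factor, so the condition on the reduced states also holds for large $N$. This contradicts the choice of the sequence. ∎

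*Proof of Result 2(ii).* Fix $\eta\in(0,1)$. Constants denoted $C$ depend only on $d,M,g$, and constants $C_\eta$ may also depend on $\eta$. Set

$$k=\frac1N\Big(\gamma+\sum_n\mathbb E\,T_n\Big)\geq0,\qquad m_a=\sum_n\operatorname{tr}\sigma_nA_a^{(n)}.$$

*Step 1: Replace $k$ by a bounded matrix.* Write $k=R-H$, with $R=\operatorname{Re}k\geq0$ and $H=-i\operatorname{Im}k$. Then $R\geq H$. Moreover $\|H\|\leq M$, because $\gamma$ is real and the entries of $T_n$ have modulus at most 1.

The function $h(x)=\lambda-\lambda^2/(\lambda+x)$ is operator monotone on $(-\lambda,\infty)$, and $x-h(x)=x^2/(\lambda+x)\geq0$ there. Choose $\lambda=\lambda(\eta,M)>M+1$ so that $h(x)\geq x-\eta$ for $|x|\leq M+1$. Then $h(R+\eta)\geq h(H+\eta)\geq H$. Hence $k'=h(R+\eta)-H$ satisfies

$$k'\geq0,\qquad\operatorname{Im}k'=\operatorname{Im}k,\qquad\operatorname{Re}k'\leq\operatorname{Re}k+\eta,\qquad\|k'\|\leq\lambda+M.\tag{S6}$$

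*Step 2: Sample the model without adding noise.* We use the Shapley–Folkman argument [20]. The $N$ distributions of the model form a point in a product of simplices. Fixing the values of $m$ and of $\sum_n\mathbb E\,T_n$ imposes at most $L=M+M^2$ real linear constraints, which define a polytope.

At a vertex of this polytope, at most $L$ of the distributions are not deterministic. Otherwise, there would be $L+1$ independent two-sided perturbations, and some nonzero combination of them would preserve all constraints.

Write the model as a convex combination of vertices. Draw a vertex, and then draw the pairs $(P_n,\phi_n)$ from it. Each pair has its original distribution. In every realization, with $[\mu_n]_a=\langle\phi_n|A_a^{(n)}|\phi_n\rangle$,

$$\Big|\sum_n\mu_n-m\Big|\leq C,\qquad\Big\|\sum_nT_n-\sum_n\mathbb E\,T_n\Big\|\leq C.\tag{S7}$$

*Step 3: Squeeze within the chosen subspaces.* For each realization, apply Lemma 3 on $\bigotimes_n\operatorname{ran}P_n$, with $B_a^{(n)}=P_n(A_a^{(n)}-[\mu_n]_a)P_n$. Here $Nk^0=\sum_n(T_n-\mu_n\mu_n^T)$. By (S6) and (S7), the hypotheses of the lemma hold for large $N$.

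Let $\psi$ be the resulting vector and put $\rho^*=\mathbb E\,|\psi\rangle\langle\psi|$. Since $r_n(\psi)\leq\operatorname{tr}P_n$,

$$\bar r(\rho^*)\leq r,\qquad\|\rho_n^*-\sigma_n\|_1\leq\eta.$$

A covariance matrix is at most the matrix of second moments about any fixed point. Using the point $m$ in (S3), and then (S1), we obtain

$$\gamma(\rho^*)\leq\mathbb E\operatorname{Re}\Big[\big\langle(\tilde A_a-m_a)(\tilde A_b-m_b)\big\rangle_\psi-\sum_n\big\langle A_a^{(n)}P_nA_b^{(n)}\big\rangle_\psi\Big]_{ab}.$$

On $\bigotimes_n\operatorname{ran}P_n$, the operator $\tilde A_a-m_a$ equals $\sqrt NF_a$ plus a scalar of size at most $C$. The real part of the first term is therefore at most $N(\operatorname{Re}k'+\eta)+C_\eta\sqrt N$. The sum over $n$ is within $C\eta N$ of $\sum_nT_n$. By (S6), for large $N$,

$$\gamma(\rho^*)\leq\gamma+C_1\eta N,\qquad\|\gamma(\rho^*)\|\leq C_\eta N,\tag{S8}$$

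where $C_1$ does not depend on $\eta$. The second bound uses $\|k'\|\leq\lambda+M$, together with the inequality $\gamma(\rho^*)\geq-MN$, which holds for every state.

*Step 4: Add the missing classical noise.* The matrix $D=\gamma+C_1\eta N-\gamma(\rho^*)$ is real and positive semidefinite. For large $N$, $\|D\|\leq2\delta N^2$.

Let $u$ be a uniformly chosen column of $\sqrt{MD}$, multiplied by an independent uniform sign. Then $\mathbb E\,u=0$, $\mathbb E\,uu^T=D$ and $|u|\leq\sqrt{2M\delta}\,N$. Given $u$, replace each emitter independently, with probability $t$, by

$$\tau_n(u)=\frac1d+\frac1{tN}\sum_a(\mathcal G^{-1}u)_a\,A_a^{(n)}.$$

This is a density matrix if $\delta$ is small enough in terms of $t,d,M,g$. Let $\rho'$ be the resulting state, averaged over $u$. The operation is local with shared randomness, so $\bar r(\rho')\leq r$. Also $\|\rho_n'-\sigma_n\|_1\leq\eta+2t$.

For fixed $u$, the vector of means is $(1-t)\langle A\rangle_{\rho^*}+u$. To control $\gamma$, write

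$$\gamma_{ab}=\sum_{n\neq n'}\operatorname{Cov}\big(A_a^{(n)},A_b^{(n')}\big)-\sum_n\langle A_a^{(n)}\rangle\langle A_b^{(n)}\rangle.$$

In $\rho^*$, the first sum has norm at most $C_\eta N$ by (S8). The replacement multiplies it by $(1-t)^2$, and it changes the second sum by at most $CtN$. Averaging over $u$ then adds exactly $D$, by (S3). Therefore

$$\|\gamma(\rho')-\gamma\|\leq(C_1\eta+C_\eta t)N.$$

Choose first $\eta$, then $t$, then $\delta$ small enough, and finally $N_0$ large enough. This proves Eq. (10). ∎

## Result 3: First inequality

*Proof.* Take an optimal decomposition of $\rho$. Let $\bar x_\beta=\mathbb E\,x_\beta(\psi)$, so that $\sum_\beta\bar x_\beta=\bar r$. Let $y=(\mathbb E\,z_\beta(\psi)^2)^{1/2}$, so that $y\geq z_\beta$. Equations (S3) and (S4) and the Cauchy–Schwarz inequality give

$$v_\beta(\rho)=\mathbb E\,v_\beta(\psi)+(N-1)(y^2-z_\beta^2)\geq Ny\big(y-\sqrt{\bar x_\beta}\big)-(N-1)z_\beta^2.$$

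The right side is nondecreasing in $y$ for $y\geq1/2$. If $z_\beta\geq1/2$, we may thus replace $y$ by $z_\beta$, which yields

$$\sqrt{\bar x_\beta}\geq\frac{z_\beta^2-v_\beta(\rho)}{Nz_\beta}.$$

Taking positive parts, squaring and summing over $\beta$ proves Eq. (11). ∎

## Result 3: Second inequality, and Remark 3

*Proof of Eq. (12).* Fix a pure state and one emitter, and absorb the phases into the excited basis vectors of that emitter. Its contribution to $X_{1\beta}$ is then $X_\beta=(\Lambda_{1\beta}+\Lambda_{\beta1})/\sqrt2$.

Let $\phi$ be a unit vector with $Q\phi=0$. Choose its phase so that $a=\phi_1\geq0$, and put $b^2=1-a^2$. Since $\sqrt2X_\beta\phi=a|\beta\rangle+\phi_\beta|1\rangle$,

$$2\sum_{\beta\geq2}\|QX_\beta\phi\|^2=a^2(\operatorname{tr}Q-Q_{11})+b^2Q_{11}+2a\operatorname{Re}\sum_{\beta\geq2}\phi_\beta Q_{\beta1}.$$

From $Q\leq1-|\phi\rangle\langle\phi|$ we get $Q_{11}\leq b^2$. The last sum then has modulus at most $b\sqrt{Q_{11}}\leq b^2$. Since $\operatorname{tr}Q\leq d-1$,

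$$2\sum_{\beta\geq2}\|QX_\beta\phi\|^2\geq a^2\operatorname{tr}Q-3b^2\geq\operatorname{tr}Q-(d+2)b^2.$$

Average over the eigenvectors of $\rho_n$, sum over $n$ and apply (S2). The result is $\sum_\beta\xi_\beta^2\geq d-\bar r-(d+2)n_e$. Concavity of the variance extends it to mixed states. ∎

*Proof of Remark 3.* Apply Result 2(ii) to the observables $X_{1\beta}$, with $\sigma_n=\Lambda_{11}$ and $\gamma=\frac N2\operatorname{diag}(\xi_\beta^2-1)$.

Take $\phi_n=|1\rangle$. Let $P_n$ project onto $|1\rangle$ and a random set of excited levels that contains $\beta$ with probability $1-\xi_\beta^2$. Then $\gamma+\sum_n\mathbb E\,T_n=0$, so this is a model of dimension $1+\sum_\beta(1-\xi_\beta^2)$.

The resulting states have $\bar r$ at most this value and $n_e\leq\varepsilon$. Their squeezing parameters are within $O(\varepsilon)$ of the $\xi_\beta^2$. Let $\varepsilon\to0$. ∎

## Result 3: Third inequality

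*Proof.* For a pure state, let $p_n=\langle d|\rho_n|d\rangle$. Equation (S2) gives

$$\sum_{\alpha<d}\langle E_{\alpha d}^\dagger E_{\alpha d}\rangle\geq\sum_np_n\sum_{\alpha<d}\langle\alpha|Q_n|\alpha\rangle=\sum_np_n\big(d-1-r_n+\langle d|P_n|d\rangle\big).$$

Since $P_n\geq\rho_n$, we have $\langle d|P_n|d\rangle\geq p_n$. Together with $r_n\leq r$ and $\sum_np_n^2\geq z_d^2/N$, this proves Eq. (13) for pure states. Its left side is linear in the state and its right side is convex, so it holds for mixtures. ∎

## Dicke states with white noise

In this section and the next, the phases do not depend on $n$.

In a Dicke state, $\langle\Lambda_{\alpha\beta}^{(n)}\Lambda_{\beta\alpha}^{(n')}\rangle=z_\alpha z_\beta/[N(N-1)]$ for $n\neq n'$ and $\alpha\neq\beta$. Hence $J_{\alpha\beta}=z_\alpha z_\beta$, and all population variances vanish. For an occupied level, the bracket in Eq. (11) equals

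$$\frac1N\Big(z_\beta+\sum_{\alpha:\{\alpha,\beta\}\in\mathcal T}z_\alpha\Big).$$

This is 1 when all lines are used. For $z=(N-d+1,1,\dots,1)$ and the lines $1\leftrightarrow\beta$, it gives Eq. (16).

If $r$ levels hold $N/r$ emitters each, then $\bar r=r$ and $w_Z=-\sum_{\alpha\neq\beta}z_\alpha z_\beta=-N^2(1-1/r)$. This proves the second claim of Remark 1.

For $z_\beta=N/d$, white noise leaves the mean populations unchanged. With all lines used,

$$J_\beta=(1-p)\,z_\beta(N-z_\beta),\qquad(\Delta Z_\beta)^2=p\,z_\beta\Big(1-\frac1d\Big).$$

Substitution into Eq. (11) gives Eq. (14).

## Singlet states with white noise

Each $G_m$ is now a sum of identical one-body operators, so $|A_N\rangle$ is one of its eigenvectors. White noise has the same means as $|A_N\rangle$, and its total variance is $N(d-1/d)$. Thus

$$\sum_m(\Delta G_m)^2=pN\Big(d-\frac1d\Big).$$

Equation (5) reads $\bar r\geq d-\frac1N\sum_m(\Delta G_m)^2$, which gives Eq. (15).

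*Proof of Remark 2 and of the first claim of Remark 1.* For $N=d$, let $\tau$ be the Haar average of the product states $U^{\otimes d}|1,2,\dots,d\rangle$. Define

$$\omega_q=(1-q)|A_d\rangle\langle A_d|+q\,\tau,\qquad0\leq q\leq1.$$

By convexity, $\bar r(\omega_q)\leq d-q(d-1)$.

The two-emitter reduced states of $\omega_q$ and of the noisy singlet commute with all $U\otimes U$. They are therefore determined by the mean of the swap operator, which is $-(1-q)$ for the former and $-(1-p)+p/d$ for the latter. They coincide for $q=p(d+1)/d$, which lies in $[0,1]$ when $p\leq d/(d+1)$.

For this value of $q$, the two states have the same $w_1$. Equation (5) then gives $\bar r(\omega_q)\geq d-p(d^2-1)/d=d-q(d-1)$, so equality holds. This proves Remark 2.

If $N$ is a multiple of $d$, the state $\omega_q^{\otimes N/d}$ has total variance $qN(d-1)$ and $\bar r\leq d-q(d-1)$. It therefore attains Eq. (5), and $\bar r$ covers $[1,d]$ as $q$ varies. ∎
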